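\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DC}{\mathrm{DC}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title{Monogenic KAM tori for all Bruno frequencies,\\ with sharp radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carminati, Marmi and Sauzin proved that the KAM curves of the standard family with Diophantine constant $M$ are the values of one $C^1$-holomorphic function of a complex frequency, for perturbations of size $M^{-8}$. We extend their theorem to all Bruno frequencies, and to twist maps and flows in any dimension. On Diophantine sets the admissible size becomes $M^{-2}$ and the regularity is Gevrey. For the standard map and Bruno sums at most $\beta$, there are $m$ complex derivatives up to size $e^{-(m+2)\beta}$. For the standard family, the arithmetic condition, both exponents and the Gevrey index are optimal. Quasianalyticity holds in every dimension, and in dimension one some compact sets of measure zero are already sets of uniqueness.
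\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Kolmogorov suggested in 1954 that the solutions of small divisor problems might depend on their parameters like Borel's monogenic functions \cite{Ko}. These are functions which are complex differentiable, in Whitney's sense, on each member of an increasing sequence of closed sets. When the sets are thick enough, such functions have a unique continuation property. The suggestion was pursued for circle maps by Arnold, Herman and Risler \cite{Ar,Her,Ri}, the last of whom reached Bruno's condition, and for related problems in \cite{MS1,MS2,CM}.

For KAM curves, the first answer is due to Carminati, Marmi and Sauzin \cite{CMS}; see also \cite{CMSS}. They treat the standard family, on a complex set built from the numbers satisfying $\dist(n\om,\Z)\ge M^{-1}n^{-1-\tau}$, and obtain one complex derivative for $|\eps|<cM^{-8}$. They ask about Bruno frequencies, higher derivatives, and higher-dimensional maps and flows. The question on derivatives was answered recently: Helfter \cite{Hel} proves $C^\infty$-holomorphy for the standard family, with holomorphic dependence on the potential, and Fierobe, Kaloshin and Trujillo \cite{FKT} prove $C^\infty$-holomorphy for billiard-like maps. Both works concern Diophantine frequencies in dimension one.

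More is known for real frequencies. The threshold $M^{-2}$ is classical \cite{P1}, and so are Gevrey regularity \cite{Pop} and persistence under Bruno's condition \cite{Ru,Ge}. For the standard map, the radius of convergence in $\eps$ is comparable to $e^{-2B(\om)}$, where $B$ is the Bruno sum. The upper bound is due to Davie \cite{Da}, and the lower bound was obtained by Berretti and Gentile \cite{BG} through tree expansions.

In this article we prove monogenic dependence on the set of all real and complex Bruno vectors, for near-integrable twist maps and flows in any dimension. A single estimate gives the size of the perturbation, the loss of analyticity and the number of derivatives. For the standard family we show that its consequences are sharp.

We construct Kolmogorov's normal form one order at a time, as in \cite{GL}. We act on the Lagrangian by changes of angle and by coboundaries, in the spirit of \cite{KO}. Slowly converging schemes are known to suit Bruno's condition \cite{P2,CLGMM}, and an elimination scheme has recently given the sharp constant in Siegel's problem \cite{GM}. Two features matter here. First, each Fourier mode is given an order equal to its length, so that the term of order $n$ is holomorphic in the frequency away from the resonances of order at most $n$. Second, an elimination step does not increase the $\ell^1$ norm of the remainder. A small divisor therefore costs analyticity only once, at the order where it first appears.

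\subsubsection*{Plan of the article}

The results are stated in Section~\ref{sec:stat}. Section~\ref{sec:spaces} introduces the norms and treats the cohomological equation. Section~\ref{sec:scheme} contains the scheme and the proof of the main theorem. Quasianalyticity is proved in Section~\ref{sec:qa} and optimality in Section~\ref{sec:opt}.

\section{Statement of the results}\label{sec:stat}

\subsection{Invariant graphs for twist maps and flows}

Let $d\ge1$. We write $|y|$ for the maximum norm on $\C^d$, $|k|$ for the $\ell^1$ norm of an integer vector, and $\langle\cdot\rangle$ for the mean value on $\R^d/\Z^d$. We set
\[
[k]=\max(1,|k|),\qquad e_k(x)=e^{2\pi i k\cdot x},\qquad
S_R=\{x\in\C^d/\Z^d : |\IM x|<R\}.
\]
Fix a closed set $\Omega\subset\C^d$ and numbers $0<s\le1\le L$. Let $\Omega_r$ be the open $r$-neighbourhood of $\Omega$. We consider Lagrangians
\[
\cL(x,y)=h(y)+g(x,y),\qquad g=\sum_{k\in\Z^d}g_k(y)e_k(x),
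\]
where $h$ and the $g_k$ are holomorphic in $\Omega_{2s}$. We assume that the entries of $h''$ and of $(h'')^{-1}$ are bounded by $L$, and that
\[
|g|_{R_0}:=\sum_k e^{2\pi R_0[k]}\sup_{\Omega_{2s}}|g_k|<\infty .
\]

In the \emph{discrete case}, the orbits are the critical sequences of $\sum_j\cL(x_j,x_{j+1}-x_j)$, so that $\cL$ generates an exact symplectic twist map. In the \emph{continuous case}, they solve the Euler--Lagrange equation of $\cL(x,\dot x)$. A non-degenerate near-integrable analytic Hamiltonian takes this form locally after a Legendre transformation. Given a frequency $\om$, we use the following notation:
\[
\begin{array}{l|cccc}
 & \nabla u & \nabla^-u & \chi_k(y) & \Gamma\\ \hline
\text{discrete} & u(\cdot+\om)-u & u-u(\cdot-\om) & e^{2\pi ik\cdot y}-1 & \Z\\
\text{continuous} & \om\cdot\partial u & \om\cdot\partial u & 2\pi i k\cdot y & \{0\}
\end{array}
\]
The map $\id+u$ sends the linear motions of frequency $\om$ to orbits if and only if
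\begin{equation}\label{eq:EL}
\nabla^-\bigl[\cL_y(\theta+u,\om+\nabla u)\bigr]=\cL_x(\theta+u,\om+\nabla u).
\end{equation}
If $\cL,\om,u$ are real and $\id+u$ is a diffeomorphism, then $\theta\mapsto(\theta+u,\om+\nabla u)$ parametrizes an \emph{invariant graph} of frequency $\om$.

For complex $\om$ we define the operators on Fourier series, by $\nabla e_k=\chi_k(\om)e_k$ and $\nabla^-e_k=-\chi_{-k}(\om)e_k$. We call $u$ a \emph{solution in $S_R$} if $(\theta+u,\om+\nabla u)$ is a holomorphic map from $S_R$ to $S_{R_0}\times\Omega_{2s}$ and both sides of \eqref{eq:EL} have the same Fourier coefficients.

The \emph{standard family} is the discrete case with $d=1$, $\Omega=\C$, $h=y^2/2$ and $g=\eps V(x)$, where $\langle V\rangle=0$. With $f=V'$, equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:std}
u(\theta+\om)-2u(\theta)+u(\theta-\om)=\eps f(\theta+u(\theta)).
\end{equation}
The \emph{standard map} corresponds to $f(x)=\cos 2\pi x$.

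\subsection{Regularity of the complex extension}

For $\om\in\C^d$, $K\subset\C^d$ and $\eta>0$, let
\begin{gather*}
\Phi_\om(n)=\max\Bigl(1,\ \max_{0<|k|\le n}\frac1{\dist(k\cdot\om,\Gamma)}\Bigr),
\qquad \Phi_K(n)=\sup_{\om\in K}\Phi_\om(n),\\
B(\om)=\sum_{n\ge1}\frac{\log\Phi_\om(n)}{n(n+1)},\qquad
B_\eta(\om)=\sum_{n\ge1}\frac{\log\bigl(1+\eta\, n^4\Phi_\om(n)^2\bigr)}{n(n+1)} .
\end{gather*}
We call $\om$ a \emph{Bruno vector} if $B(\om)<\infty$. For real $\om$ this is the usual condition. For a real rotation number with convergents $p_j/q_j$, $B(\om)$ differs from $\sum q_j^{-1}\log q_{j+1}$ by a bounded amount.

The functions $B$ and $B_\eta$ are lower semicontinuous. Since $\sum_{n\ge1}\frac{\log n}{n(n+1)}<1$ and $\sum_{j\ge n}\frac1{j(j+1)}=\frac1n$, we have
\begin{equation}\label{eq:elem}
B_\eta\le 2B+\log(1+\eta)+4,\qquad \Phi_\om(n)\le e^{nB(\om)},\qquad
\eta\,\Phi_\om(n)^2\le e^{nB_\eta(\om)} .
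\end{equation}
By dominated convergence, $B_\eta(\om)\to0$ as $\eta\to0$ for every Bruno vector.

The notion of a $C^m$-holomorphic function on a closed set, and the norm $\|\cdot\|_m$, are recalled in Section~\ref{sec:whitney}. This norm controls Taylor coefficients, so a $C^\infty$-holomorphic function $F$ is called \emph{Gevrey of index $\varsigma$} when $\|F\|_m\le C^{m+1}m!^{\varsigma-1}$ for all $m$. Let $\mathbb B_{R,\rho}$ be the Banach space of bounded holomorphic maps $S_R\times\{g:|g|_{R_0}<\rho\}\to\C^d$.

\begin{theorem}\label{thm:main}
There is a constant $C_0=C_0(d,L,s)$ with the following property. Let $0<R<R_0$ and $\rho>0$, and let $K\subset\Omega$ be a non-empty closed set such that
\[
\delta:=2\pi(R_0-R)-\sup_K B_{C_0\rho}>0 .
\]
Then there is a function $u\colon K\to\mathbb B_{R,\rho}$ such that $u(\om)(\cdot,g)$ is a solution of \eqref{eq:EL} in $S_R$ with zero mean value. For real $\cL$ and $\om$, it parametrizes an invariant graph.

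The function $u$ is a uniform limit of functions holomorphic near $K$. It is $C^m$-holomorphic, with
\begin{equation}\label{eq:main}
\|u\|_m\le (m+2)\Bigl(\frac8s\Bigr)^m\sum_{n\ge1}e^{-\delta n}\bigl(n\Phi_K(n)\bigr)^m,
\end{equation}
for every $m$ such that this series converges. These regularity statements also hold for $\nabla u$. The value $u(\om)(\theta,g)$ does not depend on the choice of $K,R,R_0,\rho$.
\end{theorem}

\begin{corollary}\label{cor:gauge}
Let $0<R<R_0$, and let $\Phi\ge1$ be non-decreasing with $\sum n^{-2}\log\Phi(n)<\infty$. There is $c>0$ such that, for all $M\ge1$, the function $u$ is $C^\infty$-holomorphic from $\{\om\in\Omega:\Phi_\om\le M\Phi\}$ to $\mathbb B_{R,\rho}$ with $\rho=cM^{-2}$. If $\Phi(n)=n^\nu$, it is Gevrey of index $\nu+2$.
\end{corollary}

We now specialize to the standard family. For $\nu,M\ge1$ and $\beta\ge0$, let
\[
\DC_{\nu,M}=\{\om\in\C:\Phi_\om(n)\le Mn^\nu\text{ for all }n\},\qquad
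K_\beta=\{\om\in\C:B(\om)\le\beta\}.
\]
A \emph{solution of radius $\rho$ on $K$} is a map $K\to H^\infty(S_R\times\{|\eps|<\rho\})$ whose values are solutions of \eqref{eq:std} with zero mean value.

\begin{corollary}\label{cor:std}
\begin{enumerate}
\item[(i)] Let $f$ be holomorphic near $\overline{S}_{R_0}$, with zero mean value, and let $0<R<R_0$. On $\DC_{\nu,M}$ there is a solution of radius $cM^{-2}$ which is Gevrey of index $\nu+2$. The constant $c>0$ does not depend on $M$.
\item[(ii)] For the standard map and any $m\ge0$, there is on $K_\beta$ a $C^m$-holomorphic solution of radius $c\,e^{-(m+2)\beta}$. The constant $c>0$ depends only on $R$.
\end{enumerate}
In both cases, the same regularity holds in the variable $q=e^{2\pi i\om}$, on the compact subset of the Riemann sphere obtained by adding $q=0$ and $q=\infty$.
\end{corollary}

The set of frequencies used in \cite[Theorem~1]{CMS} is contained in $\DC_{1+\tau,\sqrt2M}$, by \eqref{eq:cone} below. Thus (i) contains that theorem, with $M^{-2}$ in place of $M^{-8}$. The next result shows that no further gain is possible.

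\begin{theorem}\label{thm:opt}
Let $R>0$, $\nu\ge1$, $M\ge10$ and $\beta\ge5$. In (i) and (ii), $f$ is any non-zero real trigonometric polynomial with zero mean value.
\begin{enumerate}
\item[(i)] If there is a solution of positive radius at $\om\in\R\setminus\mathbb Q$, then $\om$ is a Bruno number.
\item[(ii)] A solution on $\DC_{\nu,M}$ has radius at most $C(f)M^{-2}$.
\item[(iii)] For the standard map, a $C^m$-holomorphic solution on $K_\beta$ has radius at most $2e^{-(m+2)(\beta-4)}$.
\item[(iv)] For each $R_0>R$ there is a real $f$ as in Corollary~\ref{cor:std}(i) for which no solution of positive radius on $\DC_{\nu,M}$ is Gevrey of index less than $\nu+2$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) concern real frequencies and are essentially contained in \cite{Da}. We include short proofs.

\subsection{Monogenic extension and quasianalyticity}

Fix $R<R_0$ and put $K^{(j)}=\{\om\in\Omega: B_{1/j}(\om)\le\pi(R_0-R)\}$. These closed sets increase with $j$, and their union consists of all the Bruno vectors of $\Omega$. With $\rho_j=1/(C_0j)$ we have $\delta\ge\pi(R_0-R)$, and $\Phi_{K^{(j)}}(n)\le\sqrt j\,e^{\delta n/2}$ by \eqref{eq:elem}. So the series in \eqref{eq:main} converges for $m=1$, and we obtain:

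\begin{corollary}\label{cor:mono}
For every $j$, the function $u$ is $C^1$-holomorphic from $K^{(j)}$ to $\mathbb B_{R,\rho_j}$. It is thus a monogenic function on the set of all Bruno vectors of $\Omega$.
\end{corollary}

We turn to unique continuation. Suppose that $\Omega=G+i[-H,H]^d$, where $H>0$ and $G\subset\R^d$ is compact and convex. For a compact set $A\subset G$ and $\kappa>1$, let
\[
A^\kappa=\{\alpha+zw\in\Omega:\ \alpha\in A,\ w\in\R^d,\ |w|=1,\ z\in\C,\ |z|\le\kappa|\IM z|\}.
\]
For such $z$ and real $a,b$, we have $|a+zb|\ge|a|/\kappa$. Hence
\begin{equation}\label{eq:cone}
\Phi_{\alpha+zw}\le\kappa\,\Phi_\alpha .
\end{equation}
If Theorem~\ref{thm:main} applies to $A$, it therefore applies to $A^\kappa$ once $\rho$ is divided by $\kappa^2$. Then $u$ belongs to the space $\mathcal O(A^\kappa)$ of uniform limits on $A^\kappa$ of functions holomorphic near $A^\kappa$, with values in a given Banach space.

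\begin{theorem}\label{thm:qa}
Let $\kappa\ge2+2\operatorname{diam}(G)/H$, and let $F\in\mathcal O(A^\kappa)$ vanish on a compact set $E\subset A$.
\begin{enumerate}
\item[(i)] If $E$ has positive Lebesgue measure in $\R^d$, then $F=0$ on $A$.
\item[(ii)] Let $d=1$ and $\nu\ge1$. Suppose that $F$ is Gevrey of index $\nu+2$ on $E^\kappa$, and that $E$ has Hausdorff dimension greater than $\nu/(\nu+1)$. If $\kappa$ is large enough in terms of $\nu$ and $\dim E$, then $F=0$ on $A^\kappa$.
\end{enumerate}
\end{theorem}

By \eqref{eq:main} and \eqref{eq:cone}, the Gevrey hypothesis holds for $u$ whenever $E\subset\DC_{\nu,M}$. For instance, the numbers in $[0,1]$ whose partial quotients are all $1$ or $2$ lie in $\DC_{1,4}$. They form a compact set of measure zero and of dimension greater than $0.53$ \cite{Go}. For small perturbations, the curves with these rotation numbers thus determine the whole function $u$ within its class.

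\subsection{Comments and open questions}

At a single real frequency, Corollary~\ref{cor:std}(ii) with $m=0$ is the lower bound of \cite{BG}. By \eqref{eq:elem}, Theorem~\ref{thm:main} gives the same coefficient $2$ in front of the Bruno sum for all analytic perturbations, in all dimensions and for complex frequencies.

We prove that Bruno's condition is necessary only for the standard family with a trigonometric polynomial $f$. We leave this question open for an arbitrary analytic $f$. In higher dimension, weaker conditions may suffice; see the discussion in \cite{CLGMM}. We also do not know whether the threshold $\nu/(\nu+1)$ is optimal. For uniqueness from the Taylor series at one Diophantine point, which we do not address, see the negative results of \cite{GvS}.

\section{Functional spaces and the cohomological equation}\label{sec:spaces}

\subsection{Norms of $C^m$-holomorphic functions}\label{sec:whitney}

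Let $K\subset\C^d$ be closed. A Banach-valued function $F$ on $K$ is \emph{$C^m$-holomorphic} if there are bounded functions $F^{(j)}$, $j\in\mathbb N^d$, $|j|\le m$, with $F^{(0)}=F$, such that the quantities
\[
\Theta_j(\om,\om')=\frac{|\om'-\om|^{|j|-m}}{j!}\Bigl(F^{(j)}(\om')-\sum_{|l|\le m-|j|}F^{(j+l)}(\om)\frac{(\om'-\om)^l}{l!}\Bigr)
\]
are bounded for $\om\ne\om'$ in $K$ and tend uniformly to $0$ with $|\om'-\om|$. We let $\|F\|_m$ be the largest of the sup norms of the $F^{(j)}/j!$ and the $\Theta_j$. Absolutely convergent series for this norm have $C^m$-holomorphic sums. On the Riemann sphere one uses the two charts $q$ and $1/q$. For $d=m=1$ and compact perfect sets, this is the notion used in \cite{CMS}.

\begin{lemma}\label{lem:whitney}
If $F$ is holomorphic and bounded by $1$ in the $r$-neighbourhood of $K$, with $r\le1$, then $\|F\|_m\le(m+2)(4/r)^m$.
\end{lemma}

\begin{proof}
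The function $\partial^jF/j!$ is bounded by $(2/r)^{|j|}$ on the polydisc of radius $r/2$ about $\om\in K$. Put $\Delta=|\om'-\om|$. Its homogeneous Taylor term of degree $p$ at $\om$, evaluated at $\om'$, is at most $(2/r)^{|j|}(2\Delta/r)^p$. If $\Delta\le r/4$, summing over $p>m-|j|$ gives $|\Theta_j|\le2(2/r)^{m+1}\Delta$. If $\Delta>r/4$, the value at $\om'$ and the terms of degree $p\le m-|j|$ each contribute at most $(4/r)^m$ to $|\Theta_j|$.
\end{proof}

\subsection{A graded algebra of Fourier--Taylor series}

Let $\mathcal A$ be the algebra of formal series
\[
\phi=\sum_{n\ge0}\ \sum_{|k|\le n}\ \sum_{j\in\mathbb N^d}\phi_{n,k,j}\,t^ne_k(x)v^j .
\]
For $\lambda,\sigma>0$ we set $\|\phi\|_{\lambda,\sigma}=\sum|\phi_{n,k,j}|\lambda^n\sigma^{|j|}$, and we omit $\sigma$ if $\phi$ does not depend on $v$. This norm is submultiplicative, non-decreasing in $\lambda$ and $\sigma$, and additive over disjoint sets of monomials. For vectors we take the largest norm of a component, and for matrices the largest row sum.

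We write $O(t^p)$ or $O(v^p)$ for a series all of whose monomials have degree at least $p$ in $t$ or in $v$. For $0<a\le1$,
\begin{equation}\label{eq:schwarz}
\|\phi\|_{a\lambda,\sigma}\le a^p\|\phi\|_{\lambda,\sigma}\ \text{ if }\phi=O(t^p),\qquad
\|\phi\|_{\lambda,a\sigma}\le a^p\|\phi\|_{\lambda,\sigma}\ \text{ if }\phi=O(v^p).
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\xi,w\in\mathcal A^d$ be $O(t)$, with $\xi$ independent of $v$. If $\lambda'\exp(2\pi\|\xi\|_{\lambda'})\le\lambda$ and $\sigma'+\|w\|_{\lambda',\sigma'}\le\sigma$, then
\[
\|\phi(x+\xi,v+w)\|_{\lambda',\sigma'}\le\|\phi\|_{\lambda,\sigma}.
\]
\end{lemma}

\begin{proof}
The monomial $t^ne_kv^j$ becomes $t^ne_k\,e^{2\pi ik\cdot\xi}(v+w)^j$. Since $|k|\le n$, its norm is at most $(\lambda'e^{2\pi\|\xi\|})^n(\sigma'+\|w\|)^{|j|}$.
\end{proof}

\subsection{The cohomological equation}

Fix $\om$. On series $\varphi$ independent of $v$, define a $\C[[t]]$-linear operator by $Te_k=\chi_k(\om+v)e_k$. In the discrete and continuous cases respectively,
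\[
T\varphi=\varphi(x+\om+v)-\varphi(x),\qquad T\varphi=(\om+v)\cdot\partial\varphi(x).
\]
In both cases $T\varphi$ reduces to $\nabla\varphi$ at $v=0$.

\begin{lemma}\label{lem:coh}
There is an absolute constant $C_1$ with the following property. Suppose that $C_1n\Phi_\om(n)\sigma\le1$ and $\psi=t^n\sum_{0<|k|\le n}\psi_ke_k$. Then $\varphi=t^n\sum_{0<|k|\le n}\psi_ke_k/\chi_k(\om)$ solves $\nabla\varphi=\psi$, and
\[
\|\varphi\|_\lambda\le\frac{\|\psi\|_\lambda}{n\sigma},\qquad \|T\varphi-\psi\|_{\lambda,\sigma}\le\|\psi\|_\lambda .
\]
\end{lemma}

\begin{proof}
There is $C\ge1$ such that $\min(1,\dist(z,\Z))\le C|e^{2\pi iz}-1|$ on $\C$. Hence $|\chi_k(\om)|^{-1}\le C\Phi_\om(n)$ for $0<|k|\le n$, in both cases. The ratio $(\chi_k(\om+v)-\chi_k(\om))/\chi_k(\om)$ equals $-(e^{2\pi ik\cdot v}-1)/\chi_{-k}(\om)$ in the discrete case and $2\pi ik\cdot v/\chi_k(\om)$ in the continuous case. If $2\pi n\sigma\le1$, its norm is at most $4\pi n\sigma C\Phi_\om(n)$. Take $C_1=4\pi C$.
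\end{proof}

No bound on $\IM\om$ is needed in this lemma.

\section{An order-by-order normal form scheme}\label{sec:scheme}

In this section, unless stated otherwise, constants depend only on $d,L,s$.

\subsection{Reduction to an estimate on formal series}

For $\om\in\Omega_s$ we introduce the element of $\mathcal A$
\[
\ell(x,v)=h(\om+v)+\sum_kt^{[k]}g_k(\om+v)e_k(x),
\]
and the equation
\begin{equation}\label{eq:ELt}
\nabla^-\bigl[\ell_v(x+u,\nabla u)\bigr]=\ell_x(x+u,\nabla u).
\end{equation}
At $t=1$ this is \eqref{eq:EL}.

\begin{proposition}\label{prop:formal}
There are $\C^d$-valued trigonometric polynomials $u_n$, $n\ge1$, of degree at most $n$ and zero mean value, defined for $\om\in\Omega_s$ with $\Phi_\om(n)<\infty$. They are holomorphic in $(\om,g)$ and real for real data. If $\Phi_\om(N)<\infty$, then $u=\sum_{n\le N}t^nu_n$ has the following properties.
\begin{enumerate}
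\item[(i)] It solves \eqref{eq:ELt} modulo $t^{N+1}$.
\item[(ii)] Let $|g|_{R_0}\le\rho$. Let $\Phi\ge1$ be non-decreasing, with $\Phi_\om(n)\le2\Phi(n)$ for $n\le N$. For a suitable constant $C_0$, put
\[
\mathcal B=\sum_{n\ge1}\frac{\log(1+C_0\rho\,n^4\Phi(n)^2)}{n(n+1)},\qquad \Lambda=e^{2\pi R_0-\mathcal B}.
\]
If $\mathcal B<\infty$, then
\[
2\pi\|u\|_\Lambda\le\min(1,\mathcal B),\qquad\|\nabla u\|_\Lambda\le s/2,\qquad\|\partial u\|_\Lambda\le2/3 .
\]
\end{enumerate}
For the standard family, the $u_n$ are $1$-periodic in $\om$.
\end{proposition}

\begin{proof}[Proposition~\ref{prop:formal} implies Theorem~\ref{thm:main}]
Put $r_n=s/(2n\Phi_K(n))$, which is positive by \eqref{eq:elem}. Let $\om_*\in K$ and $|\om-\om_*|<r_n$. For $0<|k|\le n$ we have $|k\cdot(\om-\om_*)|\le\frac12\dist(k\cdot\om_*,\Gamma)$. So (ii) applies with $N=n$ and $\Phi=\Phi_{\om_*}$, and gives
\begin{equation}\label{eq:un}
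|u_n|,\ |\nabla u_n|\le e^{2\pi Rn}\Lambda^{-n}\le e^{-\delta n}\quad\text{on }S_R,\qquad\text{if }\dist(\om,K)<r_n .
\end{equation}
Thus $u_n$ and $\nabla u_n$ are bounded holomorphic functions from the $r_n$-neighbourhood of $K$ to $\mathbb B_{R,\rho}$. We define $u=\sum u_n$ on $K$. Lemma~\ref{lem:whitney} gives \eqref{eq:main} and the other regularity statements.

Now fix $\om\in K$, take $\Phi=\Phi_\om$ and let $N\to\infty$. For $|t|\le1$ and $\theta\in S_R$, the sum $u=\sum t^nu_n$ satisfies
\[
|\IM(\theta+u)|\le R+\mathcal B/2\pi<R_0,\qquad|\nabla u|\le s/2 .
\]
The Fourier coefficients of both sides of \eqref{eq:ELt} are therefore holomorphic for $|t|<1$ and continuous for $|t|\le1$. By (i) they have the same Taylor series, so they agree at $t=1$. For real data, $|\partial u|\le2/3$ shows that $\id+u$ is a diffeomorphism of the real torus.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:gauge} and~\ref{cor:std}]
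If $\Phi_\om\le M\Phi$ and $\rho=cM^{-2}$, then
\[
B_{C_0\rho}(\om)\le\sum_{n\ge1}\frac{\log(1+C_0c\,n^4\Phi(n)^2)}{n(n+1)} .
\]
This does not depend on $M$ and tends to $0$ with $c$, so $\delta\ge\pi(R_0-R)$ for small $c$. Since $\log\Phi(n)=o(n)$, the series in \eqref{eq:main} converges for all $m$. If $\Phi(n)=n^\nu$, it is at most $M^m\sum e^{-\delta n}n^{(\nu+1)m}\le C^{m+1}M^mm!^{\nu+1}$, with $C=C(\delta,\nu)$. This proves Corollary~\ref{cor:gauge}, and Corollary~\ref{cor:std}(i) follows by taking $g=\eps V$.

For the standard map we may choose $R_0$ freely. Take $\rho=1$ and
\[
2\pi(R_0-R)=(m+2)\beta+\log(1+C_0)+5 .
\]
By \eqref{eq:elem}, $\delta\ge m\beta+1$ and $\Phi_{K_\beta}(n)\le e^{\beta n}$, so the series in \eqref{eq:main} converges. The condition $|\eps V|_{R_0}<1$ reads $|\eps|<2\pi e^{-2\pi R_0}$, which gives Corollary~\ref{cor:std}(ii).

Finally, both $\DC_{\nu,M}$ and $K_\beta$ contain $\{|\IM\om|\ge1\}$. By periodicity and \eqref{eq:un}, each $u_n$ is a function of $q$ with removable singularities at $0$ and $\infty$. In each of the charts $q$ and $1/q$, the bound \eqref{eq:un} holds on a neighbourhood of radius $c'r_n$ of the image of the set, with $c'>0$ absolute. Lemma~\ref{lem:whitney} applies as before.
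\end{proof}

To prove Proposition~\ref{prop:formal} we transform $\ell$. For $\xi\in\mathcal A^d$ which is $O(t)$ and independent of $v$, let
\[
\Psi_\xi(x,v)=(x+\xi,\ v+T\xi).
\]
We call a series \emph{null} if it has the form $T\varphi+a+b\cdot v$, with $a$ and $b$ depending only on $t$.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[(i)] We have $(T\varphi)\circ\Psi_\xi=T(\varphi\circ(\id+\xi))$. Consequently, $\Psi_u\circ\Psi_\xi=\Psi_{\xi+u\circ(\id+\xi)}$, and composition with $\Psi_\xi$ preserves null series.
\item[(ii)] If $\ell\circ\Psi_u$ is null up to $O(v^2)+O(t^{N+1})$, then $u$ solves \eqref{eq:ELt} modulo $t^{N+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the continuous case, (i) is the chain rule. In the discrete case, it holds because $\Psi_\xi$ sends $x'=x+\om+v$ to $x'+\xi(x')$.

For (ii), put $\mathcal E(\phi)=\nabla^-[\phi_v(x,0)]-\phi_x(x,0)$. Let the superscript $+$ denote the shift by $\om$ in the discrete case and the identity in the continuous case. The operator $\mathcal E$ kills $O(v^2)$. It also kills null series, since $\mathcal E(T\varphi)=\nabla^-\partial\varphi^+-\nabla\partial\varphi=0$. Let $U=I+\partial u$, and let $X,Y$ be the values of $\ell_x,\ell_v$ at $(x+u,\nabla u)$. Then
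\[
\mathcal E(\ell\circ\Psi_u)=\nabla^-\bigl[(U^+)^\top Y\bigr]-U^\top X-(\nabla U)^\top Y=U^\top(\nabla^-Y-X).
\]
The matrix $U=I+O(t)$ is invertible, and the claim follows.
\end{proof}

\subsection{Elimination of one order}

Let $Q=h''(\om)$. We say that $\phi\in\mathcal A$ is \emph{reduced to order $n\ge1$} if
\[
\phi=\tfrac12v\cdot Qv+P+\cR,
\]
where $P=O(v^2)$, $P|_{t=0}=O(v^3)$, and $\cR$ is affine in $v$ and $O(t^n)$.

Suppose that $\Phi_\om(n)<\infty$. Let $Z=a+b\cdot v$ be the part of $\cR$ of degree exactly $n$ in $t$. We define $\varphi$, $b'$, $P_1$, $\tilde b$ and $\xi$ successively by
\begin{gather*}
\nabla\varphi=a-\langle a\rangle,\qquad T\varphi-\nabla\varphi=b'\cdot v+P_1\quad\text{with }P_1=O(v^2),\\
\tilde b=b-\langle b\rangle-b',\qquad\nabla\xi=-Q^{-1}\tilde b .
\end{gather*}
Here $b'$ is independent of $v$ and has zero mean value. Both cohomological equations are solved by the formula of Lemma~\ref{lem:coh}. The new series is
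\begin{equation}\label{eq:step}
\phi^*=\bigl(\phi-T\varphi-\langle a\rangle-\langle b\rangle\cdot v\bigr)\circ\Psi_\xi .
\end{equation}
This construction involves no choice of norm.

\begin{proposition}\label{prop:step}
The series $\phi^*=\frac12v\cdot Qv+P^*+\cR^*$ is reduced to order $n+1$. Moreover, there are $c_2,C_2>0$ with the following property. Suppose that
\[
C_1n\Phi_\om(n)\sigma\le1,\quad\|P\|_{\lambda,\sigma}\le\mu\sigma^2,\quad\|\cR\|_{\lambda,\sigma}\le\eta\sigma^2,\quad\mu+\eta\le c_2 .
\]
Put $\lambda'=\lambda e^{-2\pi L\eta}$ and $\sigma'=(1-2L\eta)\sigma$. Then
\begin{gather}
\|\xi\|_\lambda\le L\eta,\qquad\|\partial\xi\|_\lambda\le2\pi L\eta,\qquad\|T\xi\|_{\lambda,\sigma}\le2L\eta\sigma,\label{eq:xi}\\
\|\cR^*\|_{\lambda',\sigma'}\le\|\cR\|_{\lambda,\sigma},\qquad\|P^*\|_{\lambda',\sigma'}\le(\mu+C_2\eta)\sigma'^2 .\label{eq:new}
\end{gather}
\end{proposition}

\begin{proof}
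Write $\|\cdot\|$ and $\|\cdot\|'$ for the norms at $(\lambda,\sigma)$ and $(\lambda',\sigma')$. Let $\zeta=\|Z\|/\sigma^2\le\eta$, and assume $c_2\le1/(4L)$. Lemma~\ref{lem:coh} gives $\|b'\cdot v\|+\|P_1\|\le\|a\|$, hence
\[
\|\tilde b\cdot v\|+\|P_1\|\le\|Z\| .
\]
Since $\|\tilde b\cdot v\|=\sigma\sum_i\|\tilde b_i\|$, we get $\|\nabla\xi\|\le L\zeta\sigma$. By Lemma~\ref{lem:coh} again,
\begin{equation}\label{eq:xizeta}
\|\xi\|\le L\zeta/n,\qquad\|T\xi-\nabla\xi\|\le L\zeta\sigma,\qquad\|T\xi\|\le2L\zeta\sigma .
\end{equation}
As $\xi$ has trigonometric degree at most $n$, this proves \eqref{eq:xi}. It also shows that Lemma~\ref{lem:comp} applies to $\Psi_\xi$.

The series in parentheses in \eqref{eq:step} equals $\frac12v\cdot Qv+\tilde b\cdot v+(P-P_1)+(\cR-Z)$. Using $Q\nabla\xi=-\tilde b$, we find
\begin{equation}\label{eq:four}
\phi^*-\tfrac12v\cdot Qv=v\cdot Q(T\xi-\nabla\xi)+W+(\cR-Z)\circ\Psi_\xi+(P-P_1)\circ\Psi_\xi,
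\end{equation}
where
\[
W=\tfrac12T\xi\cdot Q\,T\xi+\tilde b(x+\xi)\cdot T\xi+\bigl(\tilde b(x+\xi)-\tilde b(x)\bigr)\cdot v .
\]
We examine the four terms of \eqref{eq:four}. The statements about orders in $t$ and $v$ do not use the hypotheses on norms.

\begin{enumerate}
\item The first term is $O(v^2)$ and $O(t^n)$. Its norm is at most $C\|Z\|$.

\item The term $W$ is $O(t^{2n})$. By \eqref{eq:xizeta}, $\|\tilde b_i(x+\xi)-\tilde b_i\|\le(e^{2\pi L\zeta}-1)\|\tilde b_i\|$. Hence $\|W\|\le C\zeta^2\sigma^2\le C\eta\|Z\|$.

\item The third term is $O(t^{n+1})$. By Lemma~\ref{lem:comp} and the additivity of the norm,
\[
\|(\cR-Z)\circ\Psi_\xi\|'\le\|\cR\|-\|Z\| .
\]

\item The fourth term satisfies $\|(P-P_1)\circ\Psi_\xi\|'\le\|P\|+\|Z\|$. To estimate its affine part in $v$, consider a monomial $t^pe_kv^j$ of $P-P_1$, with $J=|j|\ge2$. In the expansion of $(v+T\xi)^j$, only the products with at least $J-1$ factors taken from $T\xi$ contribute. Since $p\ge1$ or $J\ge3$, the contribution is $O(t^{n+1})$. With $\varpi=2L\zeta\le\frac12$, its norm at $(\lambda',\sigma')$ is at most
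\[
\lambda^p\sigma^J(\varpi^J+J\varpi^{J-1})\le3\varpi\lambda^p\sigma^J .
\]
So the affine part has norm at most $6L\zeta\|P-P_1\|\le6L(\mu+\eta)\|Z\|$.
\end{enumerate}

The affine part $\cR^*$ of \eqref{eq:four} is therefore $O(t^{n+1})$. Since $\phi^*=\phi$ at $t=0$, the series $\phi^*$ is reduced to order $n+1$. Moreover,
\[
\|\cR^*\|'\le\|\cR\|-\|Z\|+C(\mu+\eta)\|Z\|\le\|\cR\|
\]
if $c_2$ is small. Finally, $\|P^*\|'\le\|P\|+C\|\cR\|\le(\mu+C\eta)(1-2L\eta)^{-2}\sigma'^2$, which gives the second inequality in \eqref{eq:new}.
\end{proof}

\subsection{Iteration and proof of Proposition~\ref{prop:formal}}

\emph{The formal solution.} The series $\ell^{(1)}=\ell-h(\om)-h'(\om)\cdot v$ is reduced to order $1$. For $n\le N$, let $\ell^{(n+1)}=(\ell^{(n)})^*$, and let $\xi_n$ be the vector used in this step. Define
\[
u^{(0)}=0,\qquad u^{(n)}=\xi_n+u^{(n-1)}\circ(\id+\xi_n).
\]
With $\bar u=\langle u^{(N)}\rangle$, which is a series in $t$ alone, put
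\[
\hat u=u^{(N)}\circ(\id-\bar u)-\bar u .
\]
This series has zero mean value. By Lemma~\ref{lem:null}(i), $\ell\circ\Psi_{\hat u}$ differs from $\ell^{(N+1)}(x-\bar u,v)$ by a null series. By Lemma~\ref{lem:null}(ii), $\hat u$ solves \eqref{eq:ELt} modulo $t^{N+1}$.

Let $u_n$ be the coefficient of $t^n$ in $\hat u$. It is the same for all $N\ge n$, because $\xi_j=O(t^j)$. Its Fourier coefficients are polynomials in the entries of $Q^{-1}$, the numbers $1/\chi_k(\om)$ with $0<|k|\le n$, and finitely many Taylor coefficients at $\om$ of $h$, the $g_k$ and the $\chi_k$. This gives holomorphy. Every operation preserves real functions when $\om$ is real. For the standard family, $\om$ enters only through the $\chi_k$, which are periodic. It remains to prove (ii).

\medskip
\emph{Choice of the parameters.} Let $\gamma>0$ be a small constant. Set
\[
\sigma_n=\frac\gamma{n\Phi(n)},\qquad
\alpha_n=2^d\gamma^{-3}\rho\,n^4\Phi(n)^2,\qquad
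\eta_n=\frac\gamma{n^2}\,\frac{\alpha_n}{1+\alpha_n} .
\]
Then $\eta_n\sigma_n^2=2^d\rho/(1+\alpha_n)$, and $\Sigma:=\sum_{n\ge1}\eta_n\le2\gamma$. Set also
\[
\lambda_1=\frac{e^{2\pi R_0}}{1+\alpha_1},\qquad
\lambda_{n+1}=\lambda_ne^{-2\pi L\eta_n}\Bigl(\frac{1+\alpha_n}{1+\alpha_{n+1}}\Bigr)^{\frac1{n+1}} .
\]
Let $P^{(n)}$ and $\cR^{(n)}$ be the parts of $\ell^{(n)}$. We claim that, for $n\le N+1$,
\begin{equation}\label{eq:ind}
\|\cR^{(n)}\|_{\lambda_n,\sigma_n}\le\eta_n\sigma_n^2,\qquad
\|P^{(n)}\|_{\lambda_n,\sigma_n}\le\mu_n\sigma_n^2,
\end{equation}
where $\mu_n=C_3\gamma+C_2\sum_{j<n}\eta_j$ and $C_3$ does not depend on $\gamma$.

Assume $\gamma\le s/2$. By the Cauchy inequalities, the series $\sum t^{[k]}g_k(\om+v)e_k$ has norm at most $2^d\rho$ at $(e^{2\pi R_0},s/2)$. It is $O(t)$, so by \eqref{eq:schwarz} its norm at $(\lambda_1,\sigma_1)$ is at most $\eta_1\sigma_1^2$. The terms of degree at least $3$ in $h(\om+v)$ have norm at most $C\sigma_1^3$. This proves \eqref{eq:ind} for $n=1$, with $C_3=C+1$.

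We now fix $\gamma\le s/2$ such that
\[
2C_1\gamma\le1,\qquad 8\pi L\gamma\le1,\qquad(C_3+2C_2+1)\gamma\le c_2 .
\]
If \eqref{eq:ind} holds for some $n\le N$, then Proposition~\ref{prop:step} applies at $(\lambda_n,\sigma_n)$. We have
\[
\sigma_{n+1}\le\frac n{n+1}\sigma_n\le(1-2L\eta_n)\sigma_n,
\]
so \eqref{eq:new} and \eqref{eq:schwarz} give the bound on $P^{(n+1)}$. Since $\cR^{(n+1)}=O(t^{n+1})$, they also give
\[
\|\cR^{(n+1)}\|_{\lambda_{n+1},\sigma_{n+1}}\le\frac{1+\alpha_n}{1+\alpha_{n+1}}\,\eta_n\sigma_n^2=\eta_{n+1}\sigma_{n+1}^2 .
\]
This proves the claim.

\medskip
\emph{Estimate of the solution.} The recursion for $u^{(n)}$ implies
\begin{align*}
Tu^{(n)}&=T\xi_n+(Tu^{(n-1)})\circ\Psi_{\xi_n},\\
I+\partial u^{(n)}&=\bigl[(I+\partial u^{(n-1)})\circ(\id+\xi_n)\bigr](I+\partial\xi_n).
\end{align*}
By \eqref{eq:xi} and Lemma~\ref{lem:comp}, we obtain at $(\lambda_{N+1},\sigma_{N+1})$
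\[
\|u^{(N)}\|\le L\Sigma,\qquad\|Tu^{(N)}\|\le2L\Sigma\sigma_1\le s/2,\qquad\|\partial u^{(N)}\|\le e^{2\pi L\Sigma}-1\le2/3 .
\]
Let $\hat\lambda=\lambda_{N+1}e^{-2\pi L\Sigma}$. One more application of Lemma~\ref{lem:comp} gives
\[
\|\hat u\|_{\hat\lambda}\le2L\Sigma,\qquad\|\nabla\hat u\|_{\hat\lambda}\le s/2,\qquad\|\partial\hat u\|_{\hat\lambda}\le2/3 .
\]
The same bounds hold for the truncation $u$ of $\hat u$.

To estimate $\hat\lambda$, let $l_n=\log(1+\alpha_n)$ and $l_0=0$. This sequence is non-decreasing, so
\[
\sum_{n=1}^{N+1}\frac{l_n-l_{n-1}}n=\sum_{n=1}^N\frac{l_n}{n(n+1)}+\frac{l_{N+1}}{N+1}\le\sum_{n\ge1}\frac{l_n}{n(n+1)} .
\]
Since $8\pi L\gamma\le1$, we also have
\[
4\pi L\Sigma\le\sum_{n\ge1}\frac1{n(n+1)}\,\frac{\alpha_n}{1+\alpha_n}\le1 .
\]
The inequality $e^y\le1+(e-1)y$ on $[0,1]$ gives $\log(1+\alpha)+\frac\alpha{1+\alpha}\le\log(1+e\alpha)$. With $C_0=2^de\gamma^{-3}$, we conclude that
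\[
2\pi R_0-\log\hat\lambda\le\sum_{n\ge1}\frac{l_n}{n(n+1)}+4\pi L\Sigma\le\mathcal B .
\]
Thus $\hat\lambda\ge\Lambda$ and $4\pi L\Sigma\le\min(1,\mathcal B)$, which proves (ii).\qed

\section{Sets of uniqueness}\label{sec:qa}

We prove Theorem~\ref{thm:qa}. Composing with linear forms, we may assume that $F$ is scalar and $|F|\le1$. Part (i) applies the argument of \cite{MS2} on complex lines. It rests on the Riesz--Privalov theorem \cite[Chapter~6]{Pom}: if a function is holomorphic in a Jordan domain with rectifiable boundary, continuous on its closure, and zero on a boundary set of positive length, then it vanishes identically. Part (ii) uses the mechanism of Carleson's sets of uniqueness \cite{Ca}.

\begin{proof}[Proof of (i)]
Let $\alpha\in A$. Integrating in polar coordinates about $\alpha$, we find $w$ with $|w|=1$ such that the line $\alpha+\R w$ meets $E$ in a set of positive length. Let $I$ and $A'$ be the sets of $a\in\R$ for which $\alpha+aw$ lies in $G$ and in $A$ respectively. Put
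\begin{equation}\label{eq:saw}
\mathcal D=\Bigl\{z:\ \RE z\in\operatorname{int}I,\quad\frac{\dist(\RE z,A')}{\sqrt{\kappa^2-1}}<\IM z<H\Bigr\}.
\end{equation}
The lower boundary is a Lipschitz graph of height less than $H/2$. So $\mathcal D$ is a Jordan domain whose boundary is rectifiable and contains $A'$. Since $\alpha+\overline{\mathcal D}w\subset A^\kappa$, the function $F(\alpha+zw)$ is holomorphic in $\mathcal D$ and continuous on $\overline{\mathcal D}$. By the Riesz--Privalov theorem it is zero, and so $F(\alpha)=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Choose $d_0$ with $\frac\nu{\nu+1}<d_0<\dim E$. Let $\vartheta=\arcsin(1/\kappa)$ and $p=\pi/(\pi-2\vartheta)$. We take $\kappa$ so large that
\[
p<d_0+\frac1{\nu+1} .
\]
Passing to a subset, we may assume that $E$ is perfect, lies in the interior of $G$, and still has dimension greater than $d_0$.

Since $E$ is perfect, all the derivatives $F^{(j)}$ vanish on $E$. Hence $|F(z)|\le C^{m+1}m!^{\nu+1}\dist(z,E)^m$ on $E^\kappa$ for every $m$. Optimizing in $m$, we get for small $r$
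\begin{equation}\label{eq:flat}
\log|F(z)|\le-c\,r^{-1/(\nu+1)}\qquad\text{if }z\in E^\kappa,\ \dist(z,E)\le r .
\end{equation}

Define $\mathcal D$ by \eqref{eq:saw} with $I=G$ and $A'=E$, and fix $z_0\in\mathcal D$. For $\alpha\in E$, let $\mathfrak h(z)$ be the harmonic measure in $\mathcal D$ of the part of $\partial\mathcal D$ within distance $r$ of $\alpha$. We claim that $\mathfrak h(z_0)\ge cr^p$ for small $r$, uniformly in $\alpha$.

There is $\varrho>0$, independent of $\alpha$, such that $\mathcal D$ contains the sector
\[
\{\alpha+i\zeta:\ r/2<|\zeta|<\varrho,\ |\arg\zeta|<\pi/2-\vartheta\}.
\]
On its inner arc, $\mathfrak h$ is bounded below by an absolute constant, because the segment $[\alpha-ir,\alpha]$ lies outside $\mathcal D$. The harmonic function $(r/2)^p\RE(\zeta^{-p}-\varrho^{-2p}\zeta^p)$ is at most $1$ on that arc and vanishes on the rest of the boundary of the sector. The maximum principle gives $\mathfrak h(\alpha+i\varrho/2)\ge cr^p$. The claim follows from Harnack's inequality.

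Since $\dim E>d_0$, there are arbitrarily small $r$ for which one can find at least $r^{-d_0}$ disjoint discs of radius $r$ centred on $E$. As $\log|F|$ is subharmonic and non-positive, \eqref{eq:flat} yields
\[
\log|F(z_0)|\le-c\,r^{\,p-d_0-1/(\nu+1)} .
\]
The exponent is negative, so $F(z_0)=0$. Thus $F$ vanishes on $\mathcal D$, and hence on the connected domain \eqref{eq:saw} built from $A'=A$. The closure of that domain is the upper half of $A^\kappa$. The lower half is treated in the same way.
\end{proof}

\section{Optimality for the standard family}\label{sec:opt}

We prove Theorem~\ref{thm:opt}. Let $D_k(\om)=4\sin^2\pi k\om$. The left-hand side of \eqref{eq:std} multiplies $e_k$ by $-D_k$. For $\om\in\C\setminus\mathbb Q$, the Taylor coefficients of a solution $\sum\eps^nU_n$ with zero mean value are therefore determined recursively, starting from $U_0=0$.

As in \cite{Da} and \cite[Section~5]{CMS}, we follow the highest harmonic. Define $c_n(\om)$ for $n\ge1$ by
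\begin{equation}\label{eq:ssm}
D_n\,c_n=[z^{n-1}]\exp\Bigl(\sum_{j\ge1}c_jz^j\Bigr),
\end{equation}
where $[z^{n-1}]$ extracts a coefficient. For real irrational $\om$, all the $c_n$ are positive. Suppose that $f$ has degree $l$ and highest term $ae_l$. By induction, $U_n$ has degree at most $nl$, and its coefficient of $e_{nl}$ is
\begin{equation}\label{eq:top}
(2\pi il)^{-1}(-2\pi ila)^n\,c_n(l\om).
\end{equation}

\begin{proof}[Proof of (i)]
By \eqref{eq:top}, the series $\sum c_n(l\om)z^n$ has a positive radius of convergence. Let $\lambda=e^{2\pi il\om}$. The formal linearization $z(1+\sum\phi_nz^n)$ of the polynomial $\lambda z(1+z)$ is given by
\[
(\lambda^n-1)\phi_n=[z^{n-1}]\Bigl(1+\sum\phi_jz^j\Bigr)^2 .
\]
We have $|\lambda^n-1|\ge D_n(l\om)/2$, and $e^{2X}$ majorizes $(1+X)^2$ coefficientwise. By induction, $2|\phi_n|\le4^nc_n(l\om)$, so the polynomial is linearizable. By Yoccoz's theorem \cite{Yo}, a quadratic polynomial is linearizable at an irrationally indifferent fixed point only if the rotation number is a Bruno number. So $l\om$ is a Bruno number, and so is $\om$, since $\Phi_\om\le l\,\Phi_{l\om}$.
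\end{proof}

\begin{proof}[Proof of (ii)]
If $D_n$ is replaced by $n^2$, the solution of \eqref{eq:ssm} is the series $-2\log(1-z/2)$. For real irrational $\om$ we have $0<D_n\le(2\pi n\om)^2$, hence $c_n(\om)\ge\frac2n(8\pi^2\om^2)^{-n}$. By \eqref{eq:top}, a solution at $\om$ has radius at most $C(f)\om^2$.

A number whose partial quotients are at most $b$ satisfies $k\dist(k\om,\Z)\ge1/(b+2)$ for all $k\ge1$. So $\om=[0;\lfloor M\rfloor-2,1,1,\dots]$ lies in $\DC_{\nu,M}$, and $0<\om\le2/M$.
\end{proof}

For the last two parts, let $p/N$ be a convergent of the golden mean. Then
\[
\dist(kp/N,\Z)\ge\frac1{5k}\qquad\text{for }0<k<N .
\]
Indeed, this distance is at least $\frac1{3k}-\frac k{N^2}$, which suffices for $k\le N/3$, and at least $\frac1N$, which suffices otherwise. For $0<y\le1$, let $\om_0=p/N+iy$. On the disc $|\om-\om_0|\le y/2$ we have $\dist(k\om,\Z)\ge\frac12\dist(k\om_0,\Z)$, and therefore
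\begin{equation}\label{eq:disc}
\Phi_\om(n)\le10n\quad(n<N),\qquad\Phi_\om(n)\le\max\Bigl(10N,\frac2{Ny}\Bigr)\quad(n\ge N).
\end{equation}

\begin{proof}[Proof of (iii)]
Take $y=e^{-(\beta-4)N}$ with $N$ large. By \eqref{eq:disc}, on the disc we have
\[
B(\om)\le\log10+1+N^{-1}\log(1/y)<\beta .
\]
So $\om_0$ is an interior point of $K_\beta$. If there is a $C^m$-holomorphic solution of radius $\rho$, then \eqref{eq:top} and the Cauchy inequalities in $\eps$ give
\[
|c_N^{(m)}(\om_0)|\le C(\pi\rho)^{-N},
\]
with $C$ independent of $N$.

By \eqref{eq:ssm}, $c_N=\Pi/D_N$, where $\Pi$ is a homogeneous polynomial of degree $N-1$ in $1/D_1,\dots,1/D_{N-1}$ with non-negative coefficients. The coefficient of $1/(D_1\cdots D_{N-1})$ is at least $1$, so $\Pi(p/N)\ge4^{1-N}$. For $|\om-p/N|\le2y$ and $k<N$, we have $D_k(\om)=D_k(p/N)(1+O(N^2y))$. All the monomials of $\Pi$ are non-negative at $p/N$, so
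\[
c_N(\om)=\frac{\Pi(p/N)}{(2\pi N)^2(\om-p/N)^2}\bigl(1+O(N^3y)\bigr).
\]
Apply the Cauchy inequalities to the error term on the disc $|\om-\om_0|\le y/2$. For large $N$ this gives
\[
|c_N^{(m)}(\om_0)|\ge4^{-N}(2\pi N)^{-2}y^{-m-2}.
\]
Taking $N$th roots and letting $N\to\infty$, we obtain $\pi\rho\le4e^{-(m+2)(\beta-4)}$.
\end{proof}

\begin{proof}[Proof of (iv)]
Let $f=\sum_{k\ne0}e^{-2\pi R_1|k|}e_k$ with $R_1>R_0$, and take $y=N^{-\nu-1}$. By \eqref{eq:disc}, $\om_0$ is an interior point of $\DC_{\nu,M}$. The coefficient of $e_N$ in $U_1$ is
\[
-\frac{e^{-2\pi R_1N}}{D_N(\om)}=-\frac{e^{-2\pi R_1N}}{(2\pi N)^2}\sum_{j\in\Z}\frac1{(\om-j/N)^2} .
\]
Differentiate the sum $m$ times at $\om_0$. The term $j=p$ has modulus $(m+1)!\,y^{-m-2}$. The other terms total at most $4(m+1)!\,N^{m+2}$, which is less than half of this when $N\ge3$. A $C^\infty$-holomorphic solution $u$ of positive radius therefore satisfies
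\[
\|u\|_m\ge c\,e^{-2\pi R_1N}N^{(\nu+1)m},
\]
with $c>0$ independent of $m$ and $N$. For $m\ge3$, choose the Fibonacci number $N$ in $[m,2m]$. Then $\|u\|_m\ge c\,e^{-4\pi R_1m}m!^{\nu+1}$, which excludes every Gevrey index below $\nu+2$.
\end{proof}

\begin{thebibliography}{CLGMM}
\small
\bibitem[Ar]{Ar} V.~I. Arnold, Small denominators I. Mappings of the circumference onto itself, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961).
\bibitem[BG]{BG} A. Berretti, G. Gentile, Bryuno function and the standard map, \emph{Comm. Math. Phys.} 220 (2001).
\bibitem[Ca]{Ca} L. Carleson, Sets of uniqueness for functions regular in the unit circle, \emph{Acta Math.} 87 (1952).
\bibitem[CM]{CM} C. Carminati, S. Marmi, Linearization of germs: regular dependence on the multiplier, arXiv:0801.2844.
\bibitem[CMS]{CMS} C. Carminati, S. Marmi, D. Sauzin, There is only one KAM curve, \emph{Nonlinearity} 27 (2014); arXiv:1104.2979.
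\bibitem[CMSS]{CMSS} C. Carminati, S. Marmi, D. Sauzin, A. Sorrentino, On the regularity of Mather's $\beta$-function for standard-like twist maps, arXiv:2003.01402.
\bibitem[CLGMM]{CLGMM} N. Chevallier, J. Lopes Dias, J.~P. Gaiv\~ao, A. Marnat, N. Moshchevitin, Brjuno condition through best approximations and the linearization problem, arXiv:2607.25610.
\bibitem[Da]{Da} A.~M. Davie, The critical function for the semistandard map, \emph{Nonlinearity} 7 (1994).
\bibitem[FKT]{FKT} C. Fierobe, V. Kaloshin, F. Trujillo, Rigidity of Mather's $\beta$-function on a KAM set for analytic billiards-like maps and unique quasi-analytic continuation, arXiv:2608.15401.
\bibitem[GM]{GM} J.~P. Gaiv\~ao, T. Morgadinho, A KAM-type proof of the Siegel--Brjuno linearization theorem in ultradifferentiable classes, arXiv:2612.15299.
\bibitem[GvS]{GvS} M. Garay, D. van Straten, A new class of Borel monogenic functions, arXiv:2410.04583.
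\bibitem[Ge]{Ge} G. Gentile, Invariant curves for exact symplectic twist maps of the cylinder with Bryuno rotation numbers, \emph{Nonlinearity} 28 (2015).
\bibitem[GL]{GL} A. Giorgilli, U. Locatelli, Kolmogorov theorem and classical perturbation theory, \emph{Z. Angew. Math. Phys.} 48 (1997).
\bibitem[Go]{Go} I.~J. Good, The fractional dimensional theory of continued fractions, \emph{Proc. Cambridge Philos. Soc.} 37 (1941).
\bibitem[Hel]{Hel} M. Helfter, Jet rigidity of Mather's $\beta$-function and complexified KAM curves holomorphic in potential for analytic standard maps, arXiv:2609.15617.
\bibitem[Her]{Her} M.~R. Herman, Simple proofs of local conjugacy theorems for diffeomorphisms of the circle with almost every rotation number, \emph{Bol. Soc. Brasil. Mat.} 16 (1985).
\bibitem[KO]{KO} Y. Katznelson, D. Ornstein, A new method for twist theorems, \emph{J. Anal. Math.} 60 (1993).
\bibitem[Kol]{Ko} A.~N. Kolmogorov, The general theory of dynamical systems and classical mechanics, \emph{Proc. ICM Amsterdam} (1954).
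\bibitem[MS1]{MS1} S. Marmi, D. Sauzin, Quasianalytic monogenic solutions of a cohomological equation, \emph{Mem. Amer. Math. Soc.} 164 (2003).
\bibitem[MS2]{MS2} S. Marmi, D. Sauzin, A quasianalyticity property for monogenic solutions of small divisor problems, arXiv:0706.0138.
\bibitem[Pom]{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.
\bibitem[Pop]{Pop} G. Popov, KAM theorem for Gevrey Hamiltonians, \emph{Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem[P1]{P1} J. P\"oschel, Integrability of Hamiltonian systems on Cantor sets, \emph{Comm. Pure Appl. Math.} 35 (1982).
\bibitem[P2]{P2} J. P\"oschel, KAM \`a la R, \emph{Regul. Chaotic Dyn.} 16 (2011).
\bibitem[Ri]{Ri} E. Risler, Lin\'earisation des perturbations holomorphes des rotations et applications, \emph{M\'em. Soc. Math. Fr.} 77 (1999).
\bibitem[Ru]{Ru} H. R\"ussmann, Invariant tori in non-degenerate nearly integrable Hamiltonian systems, \emph{Regul. Chaotic Dyn.} 6 (2001).
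\bibitem[Yo]{Yo} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995).
\end{thebibliography}

\end{document}
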